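\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\gm{\gamma}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\cJ{\mathcal{J}}
\newcommand\cM{\mathcal{M}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}
\newcommand\ad{\mathrm{ad}}
\newcommand\End{\mathrm{End}}
\newcommand\cl{\mathrm{cl}}
\newcommand\SL{\mathrm{SL}}
\newcommand\FF{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
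\newcommand\Z{\mathbb{Z}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\setlist[enumerate,1]{label={\upshape (\arabic*)}}

\title{The collapse problem for shapes of Monster type is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shape prescribes the $2$-generated subalgebras of an axial algebra, and M\textsuperscript{c}Inroy and Shpectorov asked which shapes have a completion and which collapse. We show that, for the fusion law $\cM(\frac14,\frac1{32})$ of the Griess algebra, no algorithm can decide this. To each finitely presented group with a central involution we attach a finite shape whose completions are controlled by the representations of the group. Primitive completions of these shapes can encode any system of polynomial equations. So, by the recent solution of Hilbert's tenth problem over $\Q$, the problem is also undecidable for primitive algebras over $\Q$. Furthermore, no finite list of forbidden configurations accounts for all collapsing shapes.
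\end{abstract}

\section{Introduction}

Axial algebras are commutative non-associative algebras generated by idempotents, called axes, whose eigenspaces multiply according to a fusion law. The main example is the Griess algebra for the Monster, which has the law $\cM(\frac14,\frac1{32})$. For this law, two primitive axes generate one of the Norton-Sakuma algebras, and the record of which one occurs for each pair of axes is the \emph{shape} of the algebra \cite{IPSS}. In practice, new algebras are found by choosing a shape first and then trying to build an algebra around it \cite{expansion}. Such an algebra is a \emph{completion} of the shape, and a shape with no completion is said to \emph{collapse}.

Khasraw, M\textsuperscript{c}Inroy and Shpectorov \cite{3gen} found by computer that collapse is very common, and that it is often caused by a small collapsing subshape, a \emph{forbidden configuration}. M\textsuperscript{c}Inroy and Shpectorov \cite{MS} then developed a general theory of shapes, determined the completions for one infinite family of $3$-generated shapes, and set out the following programme.

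\begin{problem*}
\begin{enumerate}
\item Find conditions on a shape which guarantee that it has a completion.
\item Given a shape, determine its completions.
\end{enumerate}
\end{problem*}

In this paper, we show that neither part has a complete effective solution, even for the law of the Griess algebra. All our shapes are finite, have an elementary abelian Miyamoto group and involve only the algebras $2\A$, $2\B$ and $4\A$. Throughout, $\FF$ is a field of characteristic $0$ and the fusion law is $\cM(\frac14,\frac1{32})$ unless another one is named. As in the definition of a completion in \cite{MS} and in the expansion algorithm \cite{expansion}, axes are only assumed to be primitive when we say so.

\begin{theorem}\label{undecidable}
There is no algorithm which decides whether a finite shape collapses over $\FF$. Nor is there an algorithm which decides whether it has a finite-dimensional completion over $\FF$.
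\end{theorem}

For primitive algebras, the answer depends on the field, and it does so in an arbitrary way.

\begin{theorem}\label{universal}
From any finite system of polynomial equations with integer coefficients, one can compute a finite shape with the following property. For every field $\FF$ of characteristic $0$, the shape has a primitive completion over $\FF$ if and only if the system has a solution in $\FF$.
\end{theorem}

For example, for every number field $L$ there is a shape which has a primitive completion over precisely those fields which contain a copy of $L$. Hilbert's tenth problem over $\Q$ was recently shown to be undecidable in \cite{OpenAI}, and Bhargava and Burungale \cite{BB1, BB2} proved that $\Z$ is Diophantine in $\Q$ and in every number field. The first part of the next result is the only place where we use these preprints.

\begin{corollary}\label{primundecidable}
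\begin{enumerate}
\item Over $\Q$, or any fixed number field, there is no algorithm which decides whether a finite shape has a primitive completion.
\item Over every field of characteristic $0$, this problem is \textup{NP}-hard.
\end{enumerate}
\end{corollary}

We also show that collapse cannot be detected locally. So, with or without primitivity, no finite list of forbidden configurations is complete.

\begin{theorem}\label{nonlocal}
For every $k$, there is a finite collapsing shape all of whose $k$-generated subshapes have a primitive completion.
\end{theorem}

These results have a common source (for a more precise version, including the primitive case, see Theorem \ref{main}).

\begin{theorem}
Let $\Gamma$ be a finitely presented group and $\zeta \in \Gamma$ be a central element with $\zeta^2=1$. Then one can compute a finite shape which collapses if and only if $\zeta = 1$.
\end{theorem}

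The shape is read off from a triangulation of a presentation complex. Most of its axes come in orthogonal pairs and, in any completion, the sums of these pairs act as projections on a certain non-zero subspace. Products of the projections transport vectors along the edges of the complex, and the fusion law forces this transport to be a representation of $\Gamma$ in which $\zeta$ acts as $-1$. Conversely, from such a representation we build a completion by extending a Jordan algebra of Hermitian matrices.

We know of no earlier result on the decidability of collapse. The closest work is that of Whybrow \cite{Whybrow}, who found a one-parameter family of completions for a single shape with $4\A$ subalgebras. Several of our ideas come from elsewhere. Our algebras are modelled on the weight two part of the vertex operator algebra $V_L^+$ and the pairs of Ising vectors attached to the norm $4$ vectors of the lattice $L$ \cite{FLM, DLMN}. Sums of two orthogonal axes were studied in \cite{double}, and the density argument in Lemma \ref{module} comes from the theory of solid subalgebras \cite{GSS, Desmet}. Reducing to the triviality of a central involution follows Slofstra's work on linear system games \cite{Slofstra}. Theorem \ref{universal} is in the tradition of the universality theorems of Mn\"ev \cite{Mnev} and of Kapovich and Millson \cite{KM}.

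The paper is organised as follows. Section \ref{sec:background} recalls what we need about axial algebras and shapes. In Section \ref{sec:complexes}, we introduce signed complexes, together with their groups and shapes. We pass from completions to representations in Section \ref{sec:sound}, and from representations to completions in Section \ref{sec:complete}. Finally, in Section \ref{sec:final}, we put the two directions together and deduce the results above.

\section{Background}\label{sec:background}

\subsection{Axial algebras}

Let $A$ be a commutative algebra. For $x \in A$, we write $\ad_x$ for multiplication by $x$ and $A_\lm(x)$ for its $\lm$-eigenspace. A non-zero idempotent $x$ is an \emph{axis} for one of the fusion laws in Figure \ref{laws} if $A$ is the direct sum of the $A_\lm(x)$ for the listed values of $\lm$, and $A_\lm(x)A_\mu(x)$ lies in the sum of the eigenspaces named in the $(\lm,\mu)$ cell. It is \emph{primitive} if $A_1(x) = \la x \ra$. An \emph{axial algebra} is an algebra with a given generating set of axes, and it is \emph{primitive} if all of these are. We use $\lla Y \rra$ for the subalgebra generated by $Y$, and $u \circ v = \frac12(uv+vu)$ for the Jordan product in an associative algebra.

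\begin{figure}[!ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}[t]{c||c|c|c}
 & $1$ & $0$ & $\eta$ \\ \hline\hline
$1$ & $1$ & & $\eta$ \\ \hline
$0$ & & $0$ & $\eta$ \\ \hline
$\eta$ & $\eta$ & $\eta$ & $1,0$
\end{tabular}
\qquad
\begin{tabular}[t]{c||c|c|c|c}
 & $1$ & $0$ & $\al$ & $\bt$ \\ \hline\hline
$1$ & $1$ & & $\al$ & $\bt$ \\ \hline
$0$ & & $0$ & $\al$ & $\bt$ \\ \hline
$\al$ & $\al$ & $\al$ & $1,0$ & $\bt$ \\ \hline
$\bt$ & $\bt$ & $\bt$ & $\bt$ & $1,0,\al$
\end{tabular}
\caption{The laws $\cJ(\eta)$ and $\cM(\al,\bt)$.}\label{laws}
\end{figure}

An $\cM(\frac14,\frac1{32})$-axis $x$ gives two automorphisms. The \emph{Miyamoto involution} $\tau_x$ of $A$ negates $A_{1/32}(x)$ and fixes the other eigenspaces. In its fixed subalgebra, which we denote by $A^x$, the element $x$ is a $\cJ(\frac14)$-axis. So $A^x$ has an automorphism $\sg_x$ which negates $A_{1/4}(x)$ and fixes $A_1(x) \oplus A_0(x)$. We stress that $\sg_x$ is defined only on $A^x$. Both maps are polynomials in $\ad_x$, so they preserve every subalgebra of their domain which contains $x$. Automorphisms are written as exponents. The \emph{Miyamoto group} of an axial algebra is generated by the $\tau_x$ for its generating axes $x$.

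\begin{lemma}\label{orth}
Suppose that $x$ is an axis for either law and $v \in A_0(x)$. Then $\ad_v$ commutes with $\ad_x$ and $vA_1(x) = 0$.
\end{lemma}
\begin{proof}
This is the row labelled $0$ in the fusion law.
\end{proof}

\subsection{Three $2$-generated algebras}

We use three of the Norton-Sakuma algebras \cite{IPSS}. The algebra $2\B$ is spanned by two axes whose product is zero. The algebra $2\A$ has a basis of three idempotents, any two of which multiply as $xy = \frac18(x+y-w)$, where $w$ is the third. So $x^{\sg_y} = y^{\sg_x} = w$.

The algebra $4\A$ has four axes $a^\pm$, $b^\pm$. It is convenient to describe it in terms of $p_a = a^+ + a^-$ and $x_a = a^+-a^-$, and similarly $p_b$ and $x_b$. The subalgebra $S = \lla p_a, p_b \rra$ is the $3$-dimensional Jordan algebra generated by two $2 \times 2$ idempotent matrices of rank one with $p_ap_bp_a = \frac1{16}p_a$. We have $4\A = S \oplus \la x_a, x_b \ra$, with
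\[
x_a^2 = p_a, \qquad x_ax_b = 0, \qquad vx_a = tx_a \ \mbox{ if $v \in S$ and $p_avp_a = tp_a$},
\]
and symmetrically for $b$. (The usual fifth basis vector is $\frac13(2p_a+2p_b-16\,p_a \circ p_b)$.) Note that $a^+a^-=0$ and that $\tau_{a^+} = \tau_{a^-}$ swaps $b^+$ and $b^-$. Both $2\A$ and $4\A$ are simple.

\subsection{Shapes}

The following notions are from \cite{MS}. An \emph{axet} is a $G$-set $X$ with a map $\tau \colon X \to G$ such that $\tau_x^2=1$, $\tau_x$ fixes $x$ and $\tau_{x^g} = \tau_x^g$. A \emph{subaxet} is a subset which is invariant under $\tau_y$ for all its elements $y$. A \emph{shape} on $X$ assigns to each subaxet $Y$ generated by at most two elements an axial algebra $A_Y$ whose axet is $Y$, in such a way that, whenever $Z^g \subseteq Y$, the map $z \mapsto z^g$ extends to an embedding of $A_Z$ in $A_Y$. It is \emph{finite} if $X$ is finite, and a \emph{subshape} is its restriction to a subaxet.

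A \emph{completion} is an axial algebra $A$ with a map $\psi$ from $X$ onto its generating set of axes, such that $\psi(x^{\tau_y}) = \psi(x)^{\tau_{\psi(y)}}$ and each restriction $\psi|_Y$ extends to a homomorphism $A_Y \to A$. When only $2\A$, $2\B$ and $4\A$ occur, these homomorphisms are injective, since axes are non-zero. So we identify $X$ with its image.

\section{Shapes from signed complexes}\label{sec:complexes}

\subsection{Signed complexes and their groups}

Let $K$ be the barycentric subdivision of a finite connected simplicial complex which is pure of dimension $2$. Every vertex of $K$ has \emph{type} $0$, $1$, or $2$, the dimension of the simplex it came from, and every triangle has one vertex of each type. An edge of type $\{1,2\}$ lies in exactly two triangles. We fix a spanning tree of $K$ and a base vertex $o$ of type $2$. The link of $o$ is a hexagon.

\begin{definition}
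A \emph{signed complex} $(K,\kappa)$ is such a complex $K$, together with a sign $\kappa(a,ij) = \pm1$ for each triangle $a$ and each edge $ij$ of $a$, such that the two signs on any edge of type $\{1,2\}$ are different. We write $\kappa(a)$ for the product of the three signs of $a$. Two distinct triangles $a$ and $b$ with a common edge $ij$ are \emph{alike} if $\kappa(a,ij) = \kappa(b,ij)$ and \emph{unlike} otherwise.
\end{definition}

Since there is no condition on the other edges, the values $\kappa(a)$ can be prescribed freely.

\begin{lemma}\label{complex}
Let $a$ and $b$ be distinct triangles with a common edge.
\begin{enumerate}
\item No triangle contains both the vertex in $a - b$ and the vertex in $b - a$.
\item If $a$ and $b$ are alike, then there is a triangle $f$ such that $a$ and $f$ are unlike and $|b \cap f| = 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two vertices in (1) have the same type. For (2), let $f$ be the other triangle on the edge of $a$ of type $\{1,2\}$. Then $f$ differs from $a$ in its vertex of type $0$, whereas $b$ differs from $a$ in a vertex of another type.
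\end{proof}

\begin{definition}
The group $\Gamma(K,\kappa)$ has generators $\zeta$ and $g_{ij}$, for all ordered pairs of adjacent vertices. The relations say that $\zeta$ is central, $\zeta^2=1$, $g_{ij}g_{ji}=1$, $g_{ij}=1$ for the edges of the tree and, for each triangle $a = \{i,j,k\}$,
\[
g_{ij}g_{jk}g_{ki} = \begin{cases} 1 & \mbox{if } \kappa(a)=1, \\ \zeta & \mbox{if } \kappa(a)=-1. \end{cases}
\]
\end{definition}

\begin{lemma}\label{presentation}
Suppose that $\Gamma$ is given by generators $\{\zeta\} \cup \Sigma$ and relations saying that $\zeta$ is central, $\zeta^2=1$ and $r_m = \zeta^{\epsilon_m}$, for finitely many words $r_m$ in the finite set $\Sigma$ and $\epsilon_m \in \{0,1\}$. Then one can construct in polynomial time a signed complex such that $\Gamma(K,\kappa) \cong \Gamma$, with $\zeta$ corresponding to $\zeta$.
\end{lemma}
\begin{proof}
By padding with words $ss^{-1}$, we may assume that $\Sigma$ is non-empty, no $r_m$ is empty and every element of $\Sigma$ occurs in some $r_m$. The second barycentric subdivision of the presentation complex of $\la \Sigma \mid r_m \ra$ is then simplicial, connected and pure. Subdivide once more to get $K$. Choose $\kappa$ so that the $2$-cell for $r_m$ contains exactly $\epsilon_m$ triangles with $\kappa(a)=-1$, and choose a tree containing all but one edge of the circle for each generator.

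We now proceed as in the usual computation of an edge path group. In each $2$-cell, all but one of the triangle relations serve to eliminate the generators on the interior edges outside the tree. As $\zeta$ is central and each triangle is used once, the last relation becomes $r_m = \zeta^{\epsilon_m}$.
\end{proof}

\subsection{The shape of a signed complex}

We enlarge the vertex set of $K$ to a finite set $\Omega$ of \emph{points} and define some $4$-subsets of $\Omega$, called \emph{blocks}.
\begin{enumerate}
\item Each triangle of $K$, together with one new point, is a block. We still call it a triangle.
\item Each vertex $i$, together with three new points, is a block $c_i$.
\item One of the new points of $c_o$, together with three further new points, is a block $z$.
\end{enumerate}
Two distinct blocks meet in at most two points, with equality exactly for triangles with a common edge. We say that blocks $a$ and $b$ \emph{cross} if $|a \cap b|=1$. Every block crosses some other block.

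\begin{definition}
Let $X$ consist of an element $y_i$ for each vertex $i$ of $K$ and two elements $a^+$, $a^-$ for each block $a$. Set $\tau_{y_i}=1$ and let $\tau_{a^+} = \tau_{a^-} = \tau_a$ be the permutation which swaps $b^+$ and $b^-$ for each block $b$ crossing $a$ and fixes the rest of $X$. The shape $\Theta(K,\kappa)$ on $X$ assigns
\begin{enumerate}
\item $4\A$ to $\{a^\pm, b^\pm\}$, when $a$ and $b$ cross;
\item $2\A$ to $\{y_i, a^\epsilon\}$, when $i \in a$, and to $\{a^\epsilon, b^\delta\}$, when $a$ and $b$ are alike triangles;
\item $2\B$ to every other subaxet of size two.
\end{enumerate}
\end{definition}

The $\tau_a$ generate an elementary abelian $2$-group $G$, which makes $X$ an axet. The assignment is $G$-invariant, and the only inclusions to check are those of $\{a^+,a^-\}$ in $\{a^\pm,b^\pm\}$, which match the inclusion of $2\B$ in $4\A$. So we do have a shape.

For the next two sections, we fix $(K,\kappa)$ and write $\Gamma = \Gamma(K,\kappa)$ and $\Theta = \Theta(K,\kappa)$.

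\section{From completions to representations}\label{sec:sound}

Let $A$ be any completion of $\Theta$. We do not assume that $A$ is primitive, is finite-dimensional, or has a Frobenius form. Since $X$ generates $A$, its Miyamoto group is $G$. In particular, $\tau_{y_i}=1$ and so $\sg_i := \sg_{y_i}$ is an automorphism of the whole of $A$. The $\sg_i$ commute with $G$ and with each other. Let $E$ be the group they generate.

\subsection{Couples}

\begin{definition}
A \emph{couple} $a$ is a pair of axes $a^+$, $a^-$ of $A$ with $a^+a^-=0$ and $\tau_{a^+} = \tau_{a^-}$. We write $\tau_a$ for this involution and $A^a$ for its fixed subalgebra, and set
\[
p_a = a^+ + a^-, \qquad x_a = a^+ - a^-, \qquad \theta_a = \sg_{a^+}\sg_{a^-}.
\]
\end{definition}

Each block $a$ gives a couple, and so does its image $a^e$ under any $e \in E$. Note that $\tau_{a^e} = \tau_a$.

Let $a$ be a couple. By Lemma \ref{orth}, $A^a$ is the sum of the joint eigenspaces of $a^+$ and $a^-$ for the pairs of eigenvalues $(1,0)$, $(0,1)$, $(\frac14,\frac14)$, $(\frac14,0)$, $(0,\frac14)$ and $(0,0)$. So
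\[
A^a = A^a_1 \oplus A^a_{1/2} \oplus A^a_{1/4} \oplus A^a_0,
\]
where the subscript is the eigenvalue of $p_a$. The automorphism $\theta_a$ of $A^a$ negates $A^a_{1/4}$ and fixes the other three summands, and these three multiply according to $\cJ(\frac12)$. The map $\ad_{x_a}$ vanishes on $A^a_{1/2} \oplus A^a_0$ and is invertible on $A^a_{1/4}$. Hence
\begin{equation}\label{eq:fix}
\mbox{if $v \in A^a$ and $x_av \in \la x_a \ra$, then $\theta_a$ fixes $v$.}
\end{equation}
Also, $A^a_1 = A_1(a^+) \oplus A_1(a^-)$ is a direct sum of algebras, on which $x_a$ acts as $1$ and $-1$ respectively. So, for $u,u' \in A^a_1$,
\begin{equation}\label{eq:x}
x_a(x_au) = u, \qquad (x_au)u' = x_a(uu').
\end{equation}

We say that an axis $y$ is \emph{attached} to a couple $b$ if $y \in A^b$, $b^\pm \in A^y$, and $y$ generates $2\A$ with each of $b^+$ and $b^-$.

\begin{lemma}\label{S4}
Suppose that $y$ is attached to $b$ and let $y' = y^{\theta_b}$. Then $yy'=0$ and $\sg_y\sg_{y'}$ swaps $b^+$ and $b^-$. Moreover, if $u,v,w$ are the idempotents $p_b$, $p_b^{\sg_y}$ and $y+y'$ in any order, then $uv = \frac14(u+v-w)$.
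\end{lemma}
\begin{proof}
We work in $A^y \cap A^b$, where $b^+$, $y$ and $b^-$ are $\cJ(\frac14)$-axes. Since $(b^\pm)^{\sg_y} = y^{\sg_{b^\pm}}$ and $b^+b^-=0$, there is an action of $S_4$ in which $(1\,2)$, $(2\,3)$ and $(3\,4)$ act as $\sg_{b^+}$, $\sg_y$ and $\sg_{b^-}$. The centraliser of $(1\,2)$ fixes $b^+$, so there is an equivariant map from transpositions to axes taking $(1\,2)$ to $b^+$. It takes $(2\,3)$, $(3\,4)$ and $(1\,4)$ to $y$, $b^-$ and $y'$. As $S_4$ is transitive on commuting pairs and on non-commuting pairs of distinct transpositions, the former give $2\B$ and the latter give $2\A$. The three idempotents are the sums over the three commuting pairs, and all the claims can now be read off.
\end{proof}

\begin{lemma}\label{partner}
Suppose that $y$ is attached to both $b$ and $c$, that $\tau_b$ swaps $c^\pm$ and that $\tau_c$ swaps $b^\pm$. Then $y^{\theta_b} = y^{\theta_c}$.
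\end{lemma}
\begin{proof}
Write $y_b = y^{\theta_b}$ and $y_c = y^{\theta_c}$. On $A^y$, the map $\sg_y$ commutes with $\tau_b$ and $\tau_c$. So $\tau_c$ negates both $x_b$ and $x_b^{\sg_y}$, and $p_c$ acts on them as $\frac1{16}$. It follows that $p_c$ and $p_c^{\sg_y}$, which lie in $A^b$, both act on $x_b$ as $\frac1{16}$. By (\ref{eq:fix}), $\theta_b$ fixes them. By Lemma \ref{S4}, it then fixes $y+y_c$, that is,
\[
y + y_c = y_b + y_c^{\theta_b}.
\]
Multiply this by $y_b$. Since $yy_b=0$ and $y_by_c^{\theta_b} = (yy_c)^{\theta_b} = 0$, we get $y_by_c = y_b$. By symmetry, $y_by_c = y_c$.
\end{proof}

The block $c_i$ crosses every other block containing the vertex $i$. So, by Lemma \ref{partner},
\[
\bar y_i := y_i^{\theta_a}
\]
does not depend on the block $a$ containing $i$. We have $y_j\bar y_i = 0$ for all vertices $j$: this is Lemma \ref{S4} if $j=i$, and otherwise it holds because $\theta_{c_i}$ fixes $y_j$. We set $p_i = y_i + \bar y_i$.

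\begin{lemma}\label{theta}
Let $a$ and $b$ be blocks, possibly equal, which do not cross.
\begin{enumerate}
\item For every $e \in E$, $\theta_b$ either fixes or swaps the two axes of $a^e$.
\item Suppose that $a$ and $b$ are distinct triangles with a common edge $ij$. If they are unlike, then $\theta_b$ fixes both axes of $a^{\sg_i\sg_j}$. If they are alike, then $\theta_b$ fixes both axes of $a^{\sg_i}$ and both axes of $a^{\sg_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume for the moment that $\theta_b$ preserves $\{a^+,a^-\}$. We claim that it preserves every $a^e$, and that it acts differently on $a^e$ and $a^{e\sg_i}$ exactly when $i \in a \cap b$. We use induction on the length of $e$, working in $A^b$. If $i \notin b$, then $\theta_b$ commutes with $\sg_i$ and there is nothing to prove. If $i \in b$, then $\sg_i\theta_b = \theta_b\bar\sg_i$, where $\bar\sg_i = \sg_{\bar y_i}$. As $E$ fixes $\bar y_i$, it commutes with $\bar\sg_i$. So it is enough to compare $\sg_i$ and $\bar\sg_i$ on $a^\pm$. If $i \in a$, then $\sg_i\bar\sg_i$ swaps $a^\pm$ by Lemma \ref{S4}. If $i \notin a$, then $y_i$ annihilates $a^\pm$, hence so does $\bar y_i = y_i^{\theta_b}$, and both maps fix $a^\pm$. This proves the claim.

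Unless $a$ and $b$ are alike, $\theta_b$ fixes $a^+$ and $a^-$, and the lemma follows from the claim. So suppose that they are alike. It suffices to show that $\theta_b$ swaps $a^\pm$. Take $f$ as in Lemma \ref{complex}, pick $i \in a \cap f$ and let $c = f^{\sg_i}$. By the claim for $a$ and $f$, $\theta_f$ swaps the axes of $a^{\sg_i}$, and so $\theta_c$ swaps $a^\pm$. The automorphism $\sg_{a^+}\sg_i$ of $A^a$ takes $y_i$ to $a^+$ and $f^\pm$ to $c^\pm$. Thus $a^+$ is attached to $c$, as well as to $b$. Since $b$ and $f$ cross, Lemma \ref{partner} gives $(a^+)^{\theta_b} = (a^+)^{\theta_c} = a^-$.
\end{proof}

\subsection{A subalgebra of Jordan type half}

Let $J$ be the subalgebra generated by the elements $p_a^e$, for all blocks $a$ and all $e \in E$. By Lemma \ref{S4}, it contains every $p_i$.

\begin{lemma}\label{J}
The subalgebra $J$ is fixed pointwise by $G$ and by $\theta_{b^e}$, for all blocks $b$ and $e \in E$. Consequently, each $p_b^e$ is a $\cJ(\frac12)$-axis of $J$. Also, $p_ip_j=0$ for distinct vertices $i$ and $j$.
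\end{lemma}
\begin{proof}
Clearly $G$ fixes each $p_a^e$. So does $\theta_b$, by (\ref{eq:fix}) if $a$ and $b$ cross and by Lemma \ref{theta} otherwise. As $J$ is $E$-invariant, the same holds for $\theta_{b^e}$. So $J$ lies in the sum of the $1$-, $\frac12$- and $0$-eigenspaces of $p_b^e$, and these obey $\cJ(\frac12)$. Finally, $y_ip_j=0$ and applying $\theta_{c_i}$ gives $\bar y_ip_j=0$.
\end{proof}

The next lemma is the source of the relations in $\Gamma$.

\begin{lemma}\label{glue}
Let $a$ and $b$ be distinct triangles with a common edge, and let $a'$ be one of the couples in Lemma $\ref{theta}(2)$ whose axes are fixed by $\theta_b$. Then $p_{a'}p_b=0$.
\end{lemma}
\begin{proof}
As $\theta_b$ fixes $x := x_{a'}$, we have $x = m_1+m+m_0$, where $m_1 \in A^b_1$, $m \in A^b_{1/2}$ and $m_0 \in A^b_0$. Let $k$ be the vertex in $a-b$. The block $c_k$ is disjoint from $b$, so by Lemma \ref{orth}, the axis $c_k^+$ preserves these three spaces and annihilates the first. On the other hand, $c_k$ crosses $a$ and so $c_k^+x = \frac1{32}x$. Therefore $m_1=0$ and $m = 2p_bx$.

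By Lemma \ref{J}, we may also write $p_b = u+u'+u''$, where $u \in A^{a'}_1$, $u' \in A^{a'}_{1/2}$ and $u'' \in A^{a'}_0$. Then $m = 2xu \in A^{a'}_1$ and, by (\ref{eq:x}), $xm = 2u$ and $m^2 = 4u^2$. The component in $A^{a'}_1$ of the equation $p_bm = \frac12m$ is $um = \frac12m$. Multiplying this by $x$, we obtain
\[
u^2 = \tfrac12 u.
\]
Hence $m^2 = xm$, which means that $mm_0=0$. So $p_{a'} = x^2 = m^2+m_0^2$ lies in $A^b_1 \oplus A^b_0$. These two subalgebras annihilate each other. Thus $p_bp_{a'}$, being the component of $p_{a'}$ in the first, is an idempotent which is fixed by $\ad_{p_{a'}}$. But $p_bp_{a'} = u+\frac12u'$. We conclude that $u'=0$ and $u^2=u$. So $u=0$ and $p_bp_{a'}=0$.
\end{proof}

We do not claim that $J$ is a Jordan algebra. However, we can still make the part that we need act by operators. Let $H \leq J$ be generated by the $p_a^e$ where $a$ is a triangle. It too contains every $p_i$.

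\begin{lemma}\label{module}
There is an $H$-invariant subspace $N$ of $J$ such that the map $\rho \colon v \mapsto 2\,\ad_v|_N$ satisfies $\rho(vw) = \rho(v) \circ \rho(w)$ for all $v,w \in H$, and $\rho(p_a) \neq 0$ for each triangle $a$ containing $o$.
\end{lemma}
\begin{proof}
Let $p = p_z$ and $q = p_{c_o}$. Since $z$ is disjoint from all triangles and contains no vertex, $H \leq J_0(p)$. As $z$ crosses $c_o$, the subalgebra $\lla p,q \rra$ is the Jordan algebra $S$ from $4\A$. It has a basis $p$, $\bar p$, $n$, where $p$ and $\bar p$ are orthogonal idempotents and
\[
pn = \bar pn = \tfrac12n, \qquad n^2 = \gm(p+\bar p), \qquad q = \tfrac1{16}p + \tfrac{15}{16}\bar p + n,
\]
with $\gm = \frac{15}{256}$. Apart from $\bar p$, its rank one idempotents with rational coordinates are
\[
q_t = \frac{p+tn+\gm t^2\bar p}{1+\gm t^2}, \qquad t \in \Q.
\]
For a $\cJ(\frac12)$-axis $u$ of $J$, let $s_u$ be the automorphism of $J$ which negates $J_{1/2}(u)$ and fixes the other eigenspaces. Then $s_ps_q$ acts on the trace zero plane of $S$ as a rotation through $4\phi$, where $\cos^2\phi = \frac1{16}$. Its trace $\frac{17}{16}$ is not an algebraic integer, so it has infinite order and the orbit of $p$ is infinite. Hence $q_t$ is a $\cJ(\frac12)$-axis of $J$ for infinitely many $t$.

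For these $t$, the map $Q_t = (1-\ad_{q_t})(1-2\,\ad_{q_t})$ is the projection onto the subalgebra $J_0(q_t)$, and so
\[
q_t\big( (Q_tv)(Q_tw) \big) = 0
\]
for all $v,w \in J$. After multiplying by a power of $1+\gm t^2$, the left hand side is a polynomial in $t$, which must vanish identically. Now take $v,w \in J_0(p)$. Modulo $t^2$, we have $q_t = p+tn$ and $Q_tv = v-2t\,nv$. As $(nv)w$ and $(nw)v$ lie in $J_{1/2}(p)$, the coefficient of $t$ gives $n(vw) = (nv)w+(nw)v$. In other words, $n$ belongs to
\[
N := \{ m \in J_{1/2}(p) : m(vw) = (mv)w+(mw)v \mbox{ for all } v,w \in J_0(p) \}.
\]

Let $u = p_a^e$ be one of the generators of $H$. Since $s_u$ fixes $p$, it preserves $N$. By Lemma \ref{orth}, $\ad_u$ preserves $J_{1/2}(p)$ and does not have the eigenvalue $1$ there, so on this space it equals $\frac14(1-s_u)$. Thus $uN \subseteq N$. The identity defining $N$ now shows that $HN \subseteq N$ and that $\rho(vw) = \rho(v) \circ \rho(w)$.

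Finally, suppose that $o \in a$ and $p_an=0$. Then the subalgebra $J_0(p_a)$ contains $\lla p,n \rra = S$, and so $p_aq=0$. This is false, since $a$ crosses $c_o$.
\end{proof}

\subsection{The representation}

\begin{proposition}\label{sound}
The group $\Gamma$ has a representation $\pi$ on a non-zero subspace $V$ of $A$ such that $\pi(\zeta)=-1$. If $A$ is primitive, then $\pi(g)+\pi(g)^{-1}$ is a scalar for every $g \in \Gamma$.
\end{proposition}
\begin{proof}
Let $P_i = \rho(p_i)$ and $P_a = \rho(p_a)$, for vertices $i$ and triangles $a$, and set $S_i = 1-2P_i$. The $P_i$ and $P_a$ are idempotent operators. Recall that, for idempotent operators, $P \circ P' = 0$ implies $PP' = P'P = 0$. In particular, $P_iP_j=0$ for $i \neq j$.

Suppose that $P$, $P'$, $P''$ are the images of three idempotents which multiply as in Lemma \ref{S4}. Then $P \circ (P'-P'') = \frac12(P'-P'')$ and $P \circ (P'+P'') = \frac12P$. So, with respect to $P$, the operator $P'-P''$ is off-diagonal and $P'+P''$ is block diagonal, and it follows that $PP'P = \frac14P$ and $P'' = (1-2P)P'(1-2P)$. We apply this to the triple $p_i$, $p_a$, $p_a^{\sg_i}$ and to its image under $\sg_j$, noting that $\sg_j$ fixes $p_i$. For distinct vertices $i,j \in a$, we get
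\begin{equation}\label{eq:angles}
P_iP_aP_i = \tfrac14P_i, \qquad P_aP_iP_a = \tfrac14P_a,
\end{equation}
as well as $\rho(p_a^{\sg_i}) = S_iP_aS_i$ and $\rho(p_a^{\sg_i\sg_j}) = S_iS_jP_aS_jS_i$.

Let $a$ and $b$ be distinct triangles on the edge $ij$. If they are unlike, then $P_aP_b=0$ and, by Lemma \ref{glue}, $P_aS_jS_iP_b=0$. If they are alike, then the same lemma gives $P_aS_iP_b = 0 = P_aS_jP_b$. So, in both cases,
\[
P_aP_iP_b = \kappa(a,ij)\kappa(b,ij)\,P_aP_jP_b.
\]
Multiplying by $P_i$ on the left and $P_j$ on the right and using (\ref{eq:angles}), we see that
\[
T_{ij} := 4\kappa(a,ij)\,P_iP_aP_j
\]
does not depend on the triangle $a$ containing $ij$. Again by (\ref{eq:angles}),
\begin{equation}\label{eq:T}
T_{ij}T_{ji} = P_i, \qquad T_{ij}T_{jk}T_{ki} = \kappa(a)P_i \quad \mbox{for a triangle $a$ on } i,j,k.
\end{equation}

For an edge path $\omega$, let $T_\omega$ be the product of the $T_{ij}$ along it. Set $V = P_oN$, which is non-zero by Lemma \ref{module} and (\ref{eq:angles}). Let $\pi(\zeta)=-1$ and $\pi(g_{ij}) = T_\omega|_V$, where $\omega$ goes from $o$ to $i$ in the tree, then along $ij$, and then back to $o$ in the tree. By (\ref{eq:T}), this defines a representation of $\Gamma$.

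Now suppose that $A$ is primitive, and write $U_\omega = T_\omega + T_{\omega^{-1}}$. For $g \in \Gamma$, we have $\pi(g)+\pi(g)^{-1} = \pm U_\omega|_V$, for some closed path $\omega$ at $o$. The link of $o$ is connected, so by (\ref{eq:T}) we may assume that $\omega$ visits $o$ only at its two ends. We claim that $U_\omega \in \rho(H)$. For a single edge, $U_{ij} = \pm16\,P_i \circ (P_j \circ P_a) \in \rho(H)$. If $\omega'$ is a path from $o$ to $i \neq o$ and $\omega''$ is its extension by an edge $ij$, then $2\,U_{\omega'} \circ U_{ij} = U_{\omega''}$ when $j \neq o$, and $2P_o(U_{\omega'} \circ U_{ij})P_o = U_{\omega''}$ when $j=o$. As $PUP = 2P \circ (P \circ U) - P \circ U$ for any idempotent $P$, the claim follows by induction.

So $U_\omega = \rho(v)$ with $v \in H$. For a triangle $a$ containing $o$, we have $P_aU_\omega P_a = \rho(v_1)$, where $v_1 = 2p_a(p_av)-p_av \in J_1(p_a)$. By primitivity, $v_1 \in \la a^+,a^- \ra$ and, as $v_1$ is fixed by $G$, it is a multiple of $p_a$. Hence $U_\omega = 16P_o(P_aU_\omega P_a)P_o$ is a multiple of $P_o$.
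\end{proof}

\section{From representations to completions}\label{sec:complete}

In this section, we assume that $\zeta \neq 1$ in $\Gamma$. Let $R_0 = \FF\Gamma/(\zeta+1)$, with the involution given by $g^* = g^{-1}$. We view $\Gamma$ as a subset of $R_0$, so that $\zeta=-1$.

\subsection{Roots}

We consider column vectors in $R_0^\Omega$, with standard basis $\{e_i\}$, and write $\lm^*$ for the conjugate transpose of $\lm$. For each block $a$, choose elements $u_{a,i} \in \Gamma$, for $i \in a$, such that
\[
u_{a,i}u_{a,j}^{-1} = \kappa(a,ij)\,g_{ij}
\]
whenever $a$ is a triangle and $ij$ is one of its edges. The triangle relation in $\Gamma$ is exactly what makes this possible. Set $\al_a = \frac12\sum_{i \in a}e_iu_{a,i}$. If $a$ and $b$ are distinct triangles on the edge $ij$, then there is $h \in \Gamma$ such that
\begin{equation}\label{eq:h}
u_{b,i}h = u_{a,i}, \qquad u_{b,j}h = \kappa(a,ij)\kappa(b,ij)\,u_{a,j}.
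\end{equation}

\begin{definition}
Let $\Phi$ be the set of all $\lm g$, where $g \in \Gamma$ and $\lm$ is one of the following vectors, with arbitrary signs:
\begin{enumerate}
\item $e_i$, for $i \in \Omega$;
\item $\frac12\sum_{i \in a}\pm e_iu_{a,i}$, for a block $a$;
\item $\frac12\big(\sum_{k \in a-b}\pm e_ku_{a,k} + \sum_{k \in b-a}\pm e_ku_{b,k}h\big)$, for $a$, $b$ and $h$ as in (\ref{eq:h}).
\end{enumerate}
A \emph{root} is a set $\lm\Gamma$ with $\lm \in \Phi$. The \emph{class} $\cl(\lm) \subseteq \Omega$ is empty in case (1) and is the support of $\lm$ otherwise. A \emph{line} is a triple $\lm,\mu,\nu \in \Phi$ such that $\lm+\mu+\nu=0$ and $\lm^*\mu = -\frac12$.
\end{definition}

There are finitely many roots, and $\lm^*\lm=1$ for all $\lm \in \Phi$. So the definition of a line is symmetric in its three vectors. Up to right multiplication by $\Gamma$, there is at most one line meeting two given roots. The entries of $2\lm$ lie in $\Z\Gamma/(\zeta+1)$, and the augmentation map from this ring to $\Z/2\Z$ takes $2\lm$ to the characteristic vector of $\cl(\lm)$. Hence, on a line, each class is the symmetric difference of the other two.

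For the rest of the section, $d$ is either $e_i$ for a vertex $i$, or $\al_a$ for a block $a$. Let $s_d$ be the unitary matrix $1-2dd^*$. We call $\lm \in \Phi$ \emph{odd} or \emph{even} for $d$ according to the parity of $|\cl(d) \cap \cl(\lm)|$.

\begin{lemma}\label{roots}
If $\lm$ is odd for $d$, then $d^*\lm \in \frac14\Gamma$. If $\lm$ is even for $d$, then $\lm \in d\Gamma$, or $d^*\lm=0$, or some line meets both $d\Gamma$ and $\lm\Gamma$. In particular, $s_d$ permutes the even vectors in $\Phi$.
\end{lemma}
\begin{proof}
Note that if $d^*\lm = \frac12$, then $s_d\lm = \lm-d$. So, when $d^*\lm \in \frac12\Gamma$, the line exists provided that $s_d\lm \in \Phi$, and then $s_d\lm$ is even whenever $\lm$ is.

For $d=e_i$, every $\lm$ is even, $d^*\lm$ is the $i$th entry of $\lm$ and $s_d$ changes the sign of this entry, so the result is clear. Let $d = \al_a$. If $\lm=e_i$, then either $i \notin a$ and $d^*\lm=0$, or $d^*\lm \in \frac12\Gamma$ and $s_d\lm$ is of type (2) for $a$. If $\lm$ has support of size four, meeting $a$ in no points or in one point, then $d^*\lm$ is $0$ or lies in $\frac14\Gamma$, respectively. By Lemma \ref{complex}(1), only three cases remain. In each of them, we first multiply $\lm$ by a suitable element of $\Gamma$.

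If $\lm$ is of type (2) for $a$, then $d^*\lm \in \{0, \pm\frac12, \pm1\}$. The value $\pm1$ means that $\lm = \pm d$, and the value $\pm\frac12$ means that $s_d\lm$ is of type (1). If $\lm$ is of type (2) for a triangle $b$ sharing an edge with $a$, then $d^*\lm \in \{0,\pm\frac12\}$ by (\ref{eq:h}), and in the non-zero case $s_d\lm$ is of type (3). Lastly, if $\lm$ is of type (3) for $a$ and some $b$, then again $d^*\lm \in \{0,\pm\frac12\}$, and in the non-zero case $s_d\lm$ is of type (2) for $b$, by (\ref{eq:h}).
\end{proof}

\subsection{The algebra}

Let $R$ be a non-zero unital associative algebra with an involution, together with a unital homomorphism $R_0 \to R$ which respects the involutions. We use the same notation for elements and vectors over $R_0$ and for their images over $R$. Let $R^+ = \{ r \in R : r^*=r\}$ and let $M$ be the Jordan algebra of Hermitian $\Omega \times \Omega$ matrices over $R$.

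\begin{definition}
Let $B(R)$ be the direct sum of $M$ and one copy of $R^+$ for each root. We write the elements of the copy for $\lm\Gamma$ as $\lm[r]$, where $r \in R^+$, with the convention that $(\lm g)[r] = \lm[grg^{-1}]$. The product is commutative, extends that of $M$ and is given by
\begin{align*}
v \cdot \lm[r] &= \lm[(\lm^*v\lm) \circ r] && \mbox{for } v \in M, \\
\lm[r] \cdot \lm[r'] &= \lm(r \circ r')\lm^*, \\
\lm[r] \cdot \mu[r'] &= -\tfrac14\,\nu[r \circ r'] && \mbox{if $\lm,\mu,\nu$ is a line,}
\end{align*}
where the copies for two distinct roots annihilate each other if no line meets both. For $\lm \in \Phi$, we define the idempotents $\lm^\pm = \frac12(\lm\lm^* \pm \lm[1])$.
\end{definition}

The formulae are unchanged when all the vectors in them are multiplied by the same $g \in \Gamma$, so the product is well defined. Also, $(-\lm)[r] = \lm[r]$, and $\lm^\pm$ depends only on the root.

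\begin{lemma}\label{axis}
The idempotent $d^+$ is an $\cM(\frac14,\frac1{32})$-axis of $B = B(R)$. Its $1$-eigenspace is $\{ drd^*+d[r] : r \in R^+\}$, and its Miyamoto involution negates $\lm[r]$ for odd $\lm$ and fixes $M$ and all other $\lm[r]$.
\end{lemma}
\begin{proof}
Since classes add on lines, the map $\tau$ described in the statement is an automorphism. If $\lm$ is odd, then $dd^*$ acts on $\lm[r]$ as $\frac1{16}$ and $d[1]$ annihilates it, by Lemma \ref{roots}. So $d^+$ acts as $\frac1{32}$ on the space negated by $\tau$.

Let $B'$ be the fixed subalgebra of $\tau$. Define $\sg$ on $B'$ by $v \mapsto s_dvs_d$ and $\lm[r] \mapsto (s_d\lm)[r]$. As $s_d$ is unitary and permutes the even vectors, it preserves the lines among them, and so $\sg$ is an automorphism of $B'$. Write $M_0$ and $M_{1/2}$ for the Peirce spaces of $dd^*$ in $M$. If $d,\mu,\nu$ is a line, then $s_d\mu = -\nu$ and
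\begin{equation}\label{eq:move}
(drd^*+d[r]) \cdot \mu[r'] = \tfrac14\big(\mu[r \circ r'] - \nu[r \circ r']\big).
\end{equation}
By Lemma \ref{roots}, $B'$ is therefore spanned by the following eigenvectors of $d^+$, where $d^*\lm=0$ and $d,\mu,\nu$ is a line:
\[
\begin{array}{c|l}
1 & drd^*+d[r] \\
0 & M_0, \quad drd^*-d[r], \quad \lm[r], \quad \mu[r]+\nu[r] \\
\frac14 & M_{1/2}, \quad \mu[r]-\nu[r]
\end{array}
\]
The map $\sg$ fixes the first two rows and negates the third. Given the gradings by $\tau$ and $\sg$, it remains to show that $B_1B_1 \subseteq B_1$, $B_1B_0=0$ and $B_0B_0 \subseteq B_0$, where $B_1$ and $B_0$ are the $1$- and $0$-eigenspaces. The first two follow directly from the definition of the product and (\ref{eq:move}).

For the third, define a linear map $\phi \colon B \to R^+$ by $\phi(v) = d^*vd$ for $v \in M$, $\phi(d[r]) = r$, and $\phi=0$ on the copies for all other roots. It vanishes on $B_0$ and is injective on $B_1$. We know that $B_0B_0 \subseteq B_1 \oplus B_0$, so we must check that $\phi$ vanishes on the product of any two vectors from the second row. Those of the first two kinds span a subalgebra of $B_0$, and multiplying them by those of the last two kinds gives vectors in the copies for roots other than $d\Gamma$. A product of two vectors of the last two kinds has a component in $M$ only if they involve the same root, and a component $d[r]$ only if they come from the same line through $d$. We have $\phi(\lm[r] \cdot \lm[r'])=0$ because $d^*\lm=0$. Finally, with $r'' = r \circ r'$,
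\[
(\mu[r]+\nu[r])(\mu[r']+\nu[r']) = \mu r''\mu^* + \nu r''\nu^* - \tfrac12d[r''],
\]
and $\phi$ takes this to $(\frac14+\frac14-\frac12)r''=0$.
\end{proof}

\begin{proposition}\label{complete}
The subalgebra of $B(R)$ generated by the elements $y_i := e_i^+$ and $a^\pm := \al_a^\pm$ is a completion of $\Theta$. It is finite-dimensional if $R$ is, and it is primitive if $R^+ = \FF$.
\end{proposition}
\begin{proof}
By Lemma \ref{axis}, $y_i$ and $a^+$ are axes. So is $a^-$, since it is the image of $a^+$ under $\tau_{b^+}$, for any block $b$ crossing $a$. The same lemma shows that the Miyamoto involutions act on these axes as they do in $X$.

Clearly $a^+a^-=0$. Let $d$ and $d'$ be two distinct vectors among the $e_i$ and the $\al_a$. There are three cases. If $d$ and $d'$ come from crossing blocks, then $d^*d' \in \frac14\Gamma$. The matrices $dd^*$ and $d'd'^*$ then generate a copy of $S$ and, together with $d[1]$ and $d'[1]$, they multiply exactly as in our description of $4\A$.

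If $d$ and $d'$ come from a vertex and a block containing it, or from alike triangles, then $d^*d' \in \frac12\Gamma$, using (\ref{eq:h}) in the latter case. By Lemma \ref{roots}, after rescaling $d'$ there is a line $d,d',\nu$. We have $dd^* \circ d'd'^* = \frac14(dd^*+d'd'^*-\nu\nu^*)$, and so
\[
d^\epsilon \cdot d'^\delta = \tfrac18(d^\epsilon + d'^\delta - \nu^{\epsilon\delta}).
\]
The same formula holds with the three vectors permuted, and so we get $2\A$.

In all remaining cases, including that of unlike triangles, $d^*d'=0$ and we get $2\B$. The last two claims follow from the finiteness of the set of roots and from Lemma \ref{axis}.
\end{proof}

\begin{remark}\label{form}
Let $\FF = \mathbb{R}$ and $R=R_0$, and let $\mathrm{tr}$ be the trace on $R_0$ with $\mathrm{tr}(1)=1$ and $\mathrm{tr}(g)=0$ for $g \neq \pm1$. Make the summands of $B(R)$ orthogonal and set $(v,v') = 2\sum_i \mathrm{tr}((vv')_{ii})$ and $(\lm[r],\lm[r']) = 2\,\mathrm{tr}(rr')$. It is immediate from the product formulae that this is a positive definite Frobenius form for which the axes have length $1$. So assuming such a form does not change which of our shapes collapse.
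\end{remark}

\section{Collapsing shapes}\label{sec:final}

We can now prove our main theorem. A \emph{quadratic representation} of $(\Gamma,\zeta)$ over $\FF$ consists of a non-zero unital associative $\FF$-algebra $R$ with an involution such that $R^+=\FF$, and a homomorphism $\pi \colon \Gamma \to R^\times$ such that $\pi(g)^* = \pi(g)^{-1}$ and $\pi(\zeta)=-1$. For example, any homomorphism $\Gamma \to \SL_2(\FF)$ taking $\zeta$ to $-1$ is one, the involution on $M_2(\FF)$ being the adjugate.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely presented group and $\zeta \in \Gamma$ be central with $\zeta^2=1$. From a presentation as in Lemma $\ref{presentation}$, one can construct in polynomial time a finite shape $\Theta$ such that, over every field $\FF$ of characteristic $0$,
\begin{enumerate}
\item $\Theta$ has a completion if and only if $\zeta \neq 1$;
\item $\Theta$ has a finite-dimensional completion if and only if $\zeta$ is non-trivial in some finite quotient of $\Gamma$;
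\item $\Theta$ has a primitive completion if and only if $(\Gamma,\zeta)$ has a quadratic representation over $\FF$.
\end{enumerate}
These statements hold for $\Gamma = \Gamma(K,\kappa)$ and $\Theta = \Theta(K,\kappa)$, for any signed complex.
\end{theorem}
\begin{proof}
By Lemma \ref{presentation}, it suffices to prove the last sentence. If $A$ is a completion, then Proposition \ref{sound} gives a representation $\pi$ on $V \leq A$ with $\pi(\zeta)=-1$, and so $\zeta \neq 1$. If $A$ is finite-dimensional, then $\pi(\Gamma)$ is a finitely generated linear group, which is residually finite by Mal'cev's theorem. If $A$ is primitive, let $R$ be the span of the pairs $(\pi(g),\pi(g)^{-1})$ in $\End(V) \oplus \End(V)^{\mathrm{op}}$, with the involution which exchanges the two entries. Then $r+r^* \in \FF$ for all $r \in R$, so $R^+=\FF$ and we have a quadratic representation.

For the converses, apply Proposition \ref{complete}. In (1), take $R=R_0$. In (2), take $R = \FF\bar\Gamma/(\zeta+1)$, where $\bar\Gamma$ is the finite quotient. In (3), take the given algebra $R$.
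\end{proof}

\subsection{Arbitrary completions}

\begin{proof}[Proof of Theorem $\ref{undecidable}$]
Let $\Delta$ be a finitely presented group and $w$ be a word in its generators. Form $\Gamma_w$ by adding generators $\zeta$, $s$ and $t$, and relations saying that $\zeta$ is central, $\zeta^2=1$ and
\[
t^{-1}[w,s]t = [w,s]\zeta.
\]
In any quotient of $\Gamma_w$ in which $w=1$, we also have $\zeta=1$. Conversely, suppose that $w \neq 1$ in a quotient $\bar\Delta$ of $\Delta$. Map $s$ to a generator of one of the base factors of $C_2 \wr \bar\Delta$. Then $[w,s]$ maps to an involution, whose two eigenspaces on the rational group algebra of $C_2 \wr \bar\Delta$ have the same dimension. So it is conjugate to its negative, and we obtain a representation of $\Gamma_w$ with $\zeta=-1$. This has finite dimension if $\bar\Delta$ is finite, and then Mal'cev's theorem applies.

By Theorem \ref{main}, the shape for $\Gamma_w$ therefore has a completion if and only if $w \neq 1$ in $\Delta$, and it has a finite-dimensional completion if and only if $w \neq 1$ in some finite quotient of $\Delta$. The first condition is undecidable by the Novikov-Boone theorem. An algorithm for the second, applied to each generator, would decide whether a finitely presented group has a non-trivial finite quotient. Bridson and Wilton \cite{BW} proved that there is no such algorithm.
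\end{proof}

\begin{remark}
The words which are trivial in $\Delta$ can be enumerated, so the proof shows that the non-collapsing shapes cannot be. Thus, even an infinite but effective list of checkable sufficient conditions, as sought in part (1) of the Problem, must miss some shape which has a completion.
\end{remark}

\begin{corollary}
There is a finite shape which does not collapse, but all of whose completions are infinite-dimensional.
\end{corollary}
\begin{proof}
Take $\Delta$ to be Higman's finitely presented infinite group with no non-trivial finite quotient \cite{Higman}, and take $w \neq 1$.
\end{proof}

\subsection{Primitive completions}

\begin{proof}[Proof of Theorem $\ref{universal}$]
Let the system be $f_1 = \dots = f_r = 0$, in variables $X_1, \dots, X_n$. We define a group $\Gamma$ with generators $\zeta$, $u$, $l$, $d_2$, $d_3$, $d_5$ and $h_k$, $h_k'$, for $1 \leq k \leq n$. For a word $W$, put
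\[
X_k \ast W = (h_kWh_k^{-1})(h_k'W^{-1}h_k'^{-1}).
\]
For a monomial $Y = X_{k_1} \cdots X_{k_s}$, let $W_Y = X_{k_1} \ast (\cdots \ast (X_{k_s} \ast u))$, and for a polynomial $f = \sum c_YY$, let $W_f = \prod W_Y^{c_Y}$ in any order. The relations say that $\zeta$ is central, $\zeta^2=1$ and
\[
ulu = lul, \quad (ulu)^2 = \zeta, \quad d_mud_m^{-1} = u^{m^2}, \quad [u,huh^{-1}] = 1, \quad W_{f_j}=1,
\]
for $m \in \{2,3,5\}$, $h \in \{h_k,h_k'\}$ and all $j$. By Theorem \ref{main}, it suffices to show that $(\Gamma,\zeta)$ has a quadratic representation over $\FF$ if and only if the system has a solution in $\FF$.

Write $U(\xi) = \left(\begin{smallmatrix} 1 & \xi \\ 0 & 1 \end{smallmatrix}\right)$. If $u$ is mapped to $U(1)$, and $h_k$ and $h_k'$ to upper triangular matrices in $\SL_2(\FF)$ with first entries $t_k$ and $t_k'$, then
\begin{equation}\label{eq:W}
W_f \mapsto U(f(\xi_1, \dots, \xi_n)), \qquad \mbox{where } \xi_k = t_k^2 - t_k'^2.
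\end{equation}
Every element of $\FF$ is a difference of two non-zero squares. So, given a solution, we get a homomorphism to $\SL_2(\FF)$ by choosing $h_k$ and $h_k'$ accordingly, and mapping $\zeta$ to $-1$, $l$ to $\left(\begin{smallmatrix} 1 & 0 \\ -1 & 1 \end{smallmatrix}\right)$ and $d_m$ to $\mathrm{diag}(m,m^{-1})$.

Conversely, take a quadratic representation in $R$ and identify the generators with their images. Write the scalar $u+u^{-1}$ as $\eta+\eta^{-1}$, with $\eta$ in the algebraic closure of $\FF$. Then $u^k+u^{-k} = \eta^k+\eta^{-k}$ for all $k$, and conjugating by $d_m$ shows that $\eta^{m^2} = \eta^{\pm1}$. So the order of $\eta$ divides $3$ or $5$, it divides $8$ or $10$, and it divides $24$ or $26$. Hence $\eta=1$.

As $l$ is conjugate to $u$, the elements $v = u-1$ and $v' = l-1$ both square to zero and are negated by the involution. So $c = vv'+v'v$ is a scalar, and the relation $ulu=lul$ becomes $(1+c)(v-v')=0$. If $v=v'$, then $(ulu)^2 = 1+6v \neq -1$. Therefore $c=-1$, and $v$ and $-v'$ are the off-diagonal matrix units of a unital subalgebra $D \cong M_2(\FF)$, on which the involution is the adjugate.

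The $\FF$-valued bilinear form $(r,r') = rr'^*+r'r^*$ is non-degenerate on $D$, so $R = D \oplus D^\perp$. If $r \in D^\perp$, then $r^*=-r$ and $rx^* = xr$ for all $x \in D$. Thus $xx'r = rx'^*x^* = x'xr$ for all $x,x' \in D$, and so $r=0$. Hence $R=D$ and we have a homomorphism to $\SL_2(\FF)$ with $u = U(1)$. For $h \in \{h_k,h_k'\}$, the unipotent matrix $huh^{-1}$ commutes with $u$, so $h$ is upper triangular. Now (\ref{eq:W}) gives a solution.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{primundecidable}$]
By \cite{OpenAI} or \cite{BB1}, no algorithm decides whether a system of polynomial equations with integer coefficients has a solution in $\Q$. By \cite{BB2}, the same holds for solutions in a number field $L$, for systems with coefficients in $L$. We may reduce to integer coefficients by replacing a primitive element of $L$ by a new variable subject to its minimal polynomial, because every embedding of $L$ in itself is an automorphism. So (1) follows from Theorem \ref{universal}.

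For (2), encode an instance of $3$-SAT by the equations $X_k^2=X_k$ and, for each clause, the vanishing of a product of three factors of the form $X_k$ or $1-X_k$. The relations of the group in the previous proof then have bounded length, so the shape is constructed in polynomial time.
\end{proof}

\subsection{Forbidden configurations}

\begin{proof}[Proof of Theorem $\ref{nonlocal}$]
Let $K$ be the barycentric subdivision of a triangulated $2$-sphere, with more than $k$ triangles. For any choice of signs, eliminating generators as in Lemma \ref{presentation} leaves only $\zeta$, subject to $\zeta^2=1$ and $\zeta^m=1$, where $m$ is the number of triangles with $\kappa(a)=-1$. Choose $\kappa$ with $m$ odd. By Theorem \ref{main}, $\Theta(K,\kappa)$ collapses.

A subaxet generated by $k$ axes lies in the union of their $G$-orbits, so it avoids $a^+$ and $a^-$ for some triangle $a$. Let $\kappa'$ be obtained by changing the sign of $a$ on one edge which is not of type $\{1,2\}$. Then $\Gamma(K,\kappa') = \la \zeta \ra$ has order two, and it has a quadratic representation with $R=\FF$. So $\Theta(K,\kappa')$ has a primitive completion. The two shapes agree on our subaxet, which therefore generates a primitive completion of the subshape.
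\end{proof}

For primitive algebras over $\mathbb{R}$ or $\mathbb{C}$, our results give hardness, but not undecidability, since polynomial equations over these fields can be solved algorithmically. We have also not considered the Norton inequality, which is an axiom for Majorana algebras. So the following remains open.

\begin{question}
Is it decidable whether a finite shape has a primitive completion over $\mathbb{C}$? Is it decidable whether it has a completion which is a Majorana algebra?
\end{question}

\end{document}
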